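\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\exdone}{\hfill$\bullet$}

\begin{document}

\title[Homotopy classes of first order elliptic systems]{Homotopy classes of first order elliptic systems and a Petrovskii--Oleinik inequality}
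\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symbol of a square elliptic system in an even number $n$ of variables has an integer invariant, its Bott index. We study which integers occur for first order systems of size $N\times N$. Systems of Dirac type have index $O(N)$. We prove that the largest index, and also the number of indices that occur, has exact order $N^{n-1}$. The upper bound is obtained by expressing the index through the signature of a graded Hermitian form. For systems of $k+1$ equations for $k$ unknown functions of four variables our inequality is sharp, and we list all homotopy classes that occur: there are exactly $1+k(k+1)(2k+1)/6$ of them.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The classification of elliptic systems up to homotopy is a problem posed by Gelfand \cite{gelfand}; see Atiyah's article \cite{atiyah67} for its topological side. A first order system with constant coefficients in $n$ variables has a symbol $A(x)=x_1A_1+\ldots+x_nA_n$, where the $A_j$ are complex $N\times N$ matrices. It is elliptic if $A(x)$ is invertible for all real $x\ne0$. If deformations through continuous symbols are allowed and $n$ is even, then Bott periodicity supplies a complete invariant, namely an integer $\ind A$. It does not say which of its values are taken by first order systems of a given size. This is the existence part of Gelfand's problem, and it belongs to real algebraic geometry. The same integer appears in physics as the charge of a linear crossing of energy levels, see for example \cite{berry,bradlyn}.

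In this paper we determine the possible indices, up to a constant factor in their range, for every even $n$. We also treat overdetermined systems, and for those in four variables we obtain an exact answer.

\subsection{Results and outline of the paper}
Section \ref{secback} recalls earlier work, and Section \ref{secframe} contains the definitions. We write $n=2m$. Besides the index of a square symbol we consider the \emph{degree} of an elliptic symbol of size $(k+m-1)\times k$, which is again a complete homotopy invariant. The case $n=4$ serves as a running example.

Our first main result, proved in Section \ref{secupper}, is the inequality $|\deg A|\le\Pi(m,k)$, where
\begin{equation}\label{eqPi}
\Pi(m,k)=\sum_{j=0}^{k-1}\binom{j+b}{b}^{2}\binom{k-1-j+a}{a}^{2},\qquad a=\Big\lfloor\frac{m-1}{2}\Big\rfloor,\quad b=m-1-a.
\end{equation}
It implies $|\ind A|\le N^{n-1}$ for square symbols. The second main result, in Section \ref{secfour}, is that the inequality is sharp for $n=4$ and every $k$. The third, in Section \ref{secsquare}, is a construction of square symbols with any prescribed index of the correct parity up to $c_nN^{n-1}$, where $c_n>0$ depends only on $n$. These statements are collected in Theorem \ref{thmfinal} of Section \ref{secresults}.

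We do not determine the optimal constant for square symbols. Nor do we decide whether two symbols with the same invariant can be joined through \emph{linear} elliptic symbols; for the number of classes under that finer relation our results give a lower bound.

\section{Background and motivation}\label{secback}

\subsection{Known symbols}
Elliptic $N\times N$ symbols in $2m$ variables exist if and only if $N=2^{m-1}\nu$ for an integer $\nu$, see Adams, Lax \& Phillips \cite{alp}. Atiyah, Bott \& Shapiro \cite{abs} showed that the Dirac symbol, which has $\nu=1$, has index $\pm1$. Symbols of Dirac type are direct sums of Dirac symbols, so they satisfy $|\ind A|\le\nu$. For $n=2$ the index is the winding number of $\det A$, and this bound holds for all symbols. For $n=4$ it fails: if $J_1,J_2,J_3$ are the spin matrices of even size $N$, then
\[x_4I+i(x_1J_1+x_2J_2+x_3J_3)\]
is elliptic, and Berry's computation \cite{berry} of the Chern numbers of the eigenline bundles shows that its index is $\pm(1+3+\ldots+(N-1))=\pm N^2/4$. We know of no family in the literature whose index grows faster than quadratically in $N$. In the other direction, counting complex solutions gives the bound $O(N^n)$.

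\subsection{Polynomial maps}
The analogous question for the Brouwer degree of a homogeneous polynomial map $\R^n\to\R^n$ has a complete answer. The degree is the signature of a quadratic form on the local algebra, by Eisenbud \& Levine \cite{el} and Khimshiashvili \cite{khim}. Arnold \cite{arnold} used the grading of this algebra to derive the inequality of Petrovskii \& Oleinik \cite{po}, and Khovanskii \cite{khov} proved sharpness using products of linear forms.

We use both Arnold's argument and Khovanskii's construction. The difficulty for matrices is that the locus where the rank drops is in general neither a complete intersection nor Gorenstein, so that the quadratic form of \cite{el,khim} is not available. We replace it by a Hermitian form built from a module on that locus and the conjugate of its dual.

\section{The topological framework}\label{secframe}

\noindent Throughout, $n=2m$ is even. A \emph{symbol} of size $N\times k$ is an $\R$-linear map $A$ from $\R^n$ to the complex $N\times k$ matrices; its $\C$-linear extension to $\C^n$ is also written $A$. It is \emph{elliptic} if $A(x)$ has rank $k$ for all $x\in\R^n\setminus\{0\}$. Its \emph{homotopy class} is that of its restriction to $S^{n-1}$, as a continuous map to the matrices of rank $k$.

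\subsection{The index}
For $N\ge m$ we have $\pi_{n-1}(\GL_N(\C))\cong\Z$, compatibly with increasing $N$. The class of a map $f\colon S^{n-1}\to\GL_N(\C)$ in this stable group is its \emph{index} $\ind f$. It is additive for products and for direct sums. We denote by $\gamma$ the Dirac symbol; it has size $2^{m-1}$ and satisfies $\gamma(x)\gamma(x)^*=|x|^2I$. By \cite{abs} we can fix the sign so that $\ind\gamma=1$. Then $\ind\gamma^*=-1$, and $\ind(\gamma\circ F)$ is the Brouwer degree of $F$ for every continuous $F\colon S^{n-1}\to\R^n\setminus\{0\}$.

The next lemma is a standard application of equivariant $K$-theory.

\begin{lemma}\label{lemparity}
If $A$ is an elliptic $N\times N$ symbol, then $N=2^{m-1}\nu$ for an integer $\nu$, and $\ind A\equiv\nu\bmod 2$. In particular, $N\ge m$.
\end{lemma}

\begin{proof}
Let $G=\Z/2\Z$ act on $\R^n=\C^m$ by $\pm1$, and let $\chi$ be its sign character. Since $A(-x)=-A(x)$, the symbol defines a compactly supported class in $K_G(\C^m)$ whose restriction to the origin is $N(1-\chi)$. By the Thom isomorphism \cite{atiyah68}, this class is $(\alpha+\beta\chi)\lambda$ with $\alpha,\beta\in\Z$, where the Thom class $\lambda$ restricts to $(1-\chi)^m=2^{m-1}(1-\chi)$. Hence $N=2^{m-1}(\alpha-\beta)$. Forgetting the action gives $\ind A=\pm(\alpha+\beta)$.
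\end{proof}

\subsection{The degree}
Now let $N=k+m-1$, and let $\Sigma$ be the variety of complex $N\times k$ matrices of rank less than $k$. It has complex codimension $m$. Its smooth stratum of matrices of rank $k-1$ is co-oriented by the complex structure, and the strata of smaller rank have real codimension at least $n+2$.

\begin{definition}
Let $f$ be a smooth map from $S^{n-1}$ to the complement of $\Sigma$. Extend $f$ to a matrix-valued map on the ball which is transversal to all strata of $\Sigma$. The \emph{degree} $\deg f$ is the number of points mapped to $\Sigma$, counted with signs.
\end{definition}

This is a linking number, so it depends only on the homotopy class of $f$. The complement of $\Sigma$ retracts to the Stiefel manifold $\mathrm{U}(N)/\mathrm{U}(m-1)$. This manifold is $(n-2)$-connected and its group $\pi_{n-1}\cong\Z$ is generated by the sphere $\mathrm{U}(m)/\mathrm{U}(m-1)$, which has degree $\pm1$. Thus the degree determines the homotopy class.

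\begin{lemma}\label{lembott}
Let $A$ be an elliptic $N\times N$ symbol, and let $A'$ consist of its first $N-m+1$ columns. Then $|\deg A'|=(m-1)!\,|\ind A|$.
\end{lemma}

\begin{proof}
On the sphere, $A$ is homotopic to $I_{N-m}\oplus f$ for some $f\colon S^{n-1}\to\GL_m(\C)$. Then $\pm\deg A'$ is the Brouwer degree of the first column of $f$. By a theorem of Bott, see \cite{atiyah67}, the latter is $\pm(m-1)!\ind f$.
\end{proof}

\begin{example}\label{exone}
Let $n=4$. The degree is defined for systems with one more equation than unknown functions. An elliptic square symbol has even size, and deleting its last column gives a symbol whose degree is the original index up to sign. For $k=1$ an elliptic symbol is an $\R$-linear isomorphism $\R^4\to\C^2$, and its degree is $\pm1$.\exdone
\end{example}

\section{Upper bounds from signatures}\label{secupper}

\noindent In this section $A$ is a symbol of size $N\times k$ with $N=k+m-1$. Let $S=\C[z_1,\ldots,z_n]$, and let $Y_A\subseteq\C^n$ be the cone defined by the maximal minors of $A(z)$. A bar denotes complex conjugation. We first describe $Y_A$ as a complex variety and then bring in the real structure.

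\subsection{The complex degeneracy locus}

\begin{lemma}\label{lemgeneric}
For a dense set of symbols $A$ the following hold.
\begin{enumerate}
\item On $\C^n\setminus\{0\}$ the map $A$ is transversal to all strata of $\Sigma$.
\item The cone $Y_A$ is reduced and Cohen--Macaulay of dimension $m$, and $A$ has rank $k-1$ on a dense open subset of it.
\item We have $Y_A\cap\overline{Y_A}=\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(A,z)\mapsto A(z)$ is a submersion where $z\ne0$, so (1) holds on a nonempty Zariski open set of symbols. Every component of $Y_A$ has codimension at most $m$. By (1) it has codimension exactly $m$, and at a general point it is smooth and $A$ has rank $k-1$. An ideal of maximal minors of the expected codimension is Cohen--Macaulay, see \cite[Section A2.6]{eis}, and (2) follows.

The pairs $(A,B)$ with $Y_A\cap Y_B=\{0\}$ form a Zariski open set. It is nonempty, since two cones of dimension $m$ in $\C^{2m}$ meet only in $0$ after one of them is moved by a general linear map. The pairs $(A,\bar A)$ are a real form of the space of all pairs, so (3) holds outside a proper real algebraic subset.
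\end{proof}

\begin{lemma}\label{lemmodule}
Let $A$ be as in Lemma \ref{lemgeneric}. There is a graded maximal Cohen--Macaulay module $L$ on $Y_A$ which is invertible on a dense open subset and has Hilbert series $\sum_{j=0}^{k-1}h_jt^j/(1-t)^m$, where
\[h_j=\binom{j+b}{b}\binom{k-1-j+a}{a}\]
and $a,b$ are as in \eqref{eqPi}.
\end{lemma}

\begin{proof}
The cokernel of the transpose of $A$, viewed as a map $S(-1)^N\to S^k$, is a module on $Y_A$ which is invertible where $A$ has rank $k-1$. Let $L$ be its $a$-th symmetric power over $\C[Y_A]$. Since $Y_A$ has the expected codimension, the generalised Eagon--Northcott complex $\mathcal{C}^a$ is a free resolution of $L$ over $S$, see \cite[Theorem A2.10]{eis}. It has length $m$, so $L$ is maximal Cohen--Macaulay. Its terms are generated in the degrees
\[0,1,\ldots,a,\qquad a+k,\ a+k+1,\ldots,\ k+m-1.\]
Write the Hilbert series of $L$ as $h(t)/(1-t)^m$ with a polynomial $h$. Then $(1-t)^mh(t)$ involves only the listed powers of $t$. Hence $h_j=0$ unless $0\le j\le k-1$, and the $m$-th backward difference of $(h_j)$ vanishes for $a<j<a+k$. So on the range $-b\le j\le k-1+a$ the number $h_j$ is a polynomial in $j$ of degree at most $m-1$. This polynomial has the $m-1$ zeros $-b,\ldots,-1$ and $k,\ldots,k-1+a$. Together with $h_0=\binom{k-1+a}{a}$, this gives the formula.
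\end{proof}

\subsection{The real count}
We need duality for finite maps, in the following form; see \cite[Sections 3.3, 3.6, 4.4]{bh} and \cite{kunz}. Let $W$ be a reduced Cohen--Macaulay cone of dimension $d$. Its canonical module $\omega_W$ agrees with the module of $d$-forms on the smooth locus. If $M$ is a graded maximal Cohen--Macaulay module with Hilbert series $h(t)/(1-t)^d$, then $M'=\Hom(M,\omega_W)$ is maximal Cohen--Macaulay, $M''=M$, and $M'$ has Hilbert series $t^ch(t^{-1})/(1-t)^d$ for some $c\in\Z$. If $\pi\colon W\to\C^d$ is a finite linear map and $P=\C[v_1,\ldots,v_d]$, then $M$ and $M'$ are free over $P$, and the homogeneous pairing
\[M\times M'\longrightarrow\omega_W\stackrel{\Tr}{\longrightarrow}P\,dv,\qquad dv=dv_1\wedge\ldots\wedge dv_d,\]
is perfect. Where $\pi$ is \'etale, $\Tr$ sums a form over the fibre.

\begin{proposition}\label{propsig}
Let $Y\subseteq\C^{n}$ be a reduced Cohen--Macaulay cone of dimension $m$ with $Y\cap\bar Y=\{0\}$. Let $L$ be a graded maximal Cohen--Macaulay module on $Y$ which is invertible on a dense open subset, with Hilbert series $\sum_jh_jt^j/(1-t)^m$. For general $v\in\R^n$, the space $\R^n+iv$ meets $Y$ transversally in finitely many smooth points, and their signed number $e$ satisfies
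\[|e|\le\sum\nolimits_jh_j^2\qquad\text{and}\qquad e\equiv\sum\nolimits_jh_j^2\bmod2.\]
\end{proposition}

\begin{proof}
Put $W=Y\times\bar Y$ and
\[\pi\colon W\to\C^n,\quad(z,w)\mapsto\frac{z-w}{2i}.\]
As $W$ is a cone and $\pi^{-1}(0)=\{0\}$, the map $\pi$ is finite. The antiholomorphic involution $\iota(z,w)=(\bar w,\bar z)$ of $W$ satisfies $\pi\circ\iota=\bar\pi$. Its fixed points $(z,\bar z)$ form a copy of $Y$, on which $\pi$ is the map $z\mapsto\im z$.

We first construct a family of forms. Let $L'=\Hom(L,\omega_Y)$, and let $\bar L$ and $\overline{L'}$ be the conjugate modules on $\bar Y$. For an $m$-form $\psi$ on $Y$, we write $\bar\psi$ for the holomorphic form on $\bar Y$ with conjugate coefficients. The module $M=L\otimes_\C\overline{L'}$ is maximal Cohen--Macaulay on $W$. Since $\omega_W=\omega_Y\otimes_\C\omega_{\bar Y}$, its dual is $M'=L'\otimes_\C\bar L$. The map $l\otimes\bar\lambda\mapsto\lambda\otimes\bar l$ is an antilinear bijection $M\to M'$. It preserves degrees and commutes with multiplication by each $v_j=(z_j-w_j)/2i$. Therefore, for every \emph{real} $v$, the formula
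\begin{equation}\label{eqH}
H_v\big(l_1\otimes\bar\lambda_1,\;l_2\otimes\bar\lambda_2\big)=i^{m^2}\,\frac{\Tr\big(\lambda_2(l_1)\wedge\overline{\lambda_1(l_2)}\big)}{dv}(v)
\end{equation}
defines a nondegenerate sesquilinear form on the fibre $M_v$ of the free $P$-module $M$. It depends continuously on $v$. Pulling back $\varphi\wedge\bar\psi$ by $\iota$ and conjugating gives $(-1)^m\psi\wedge\bar\varphi$, and the conjugate of $i^{m^2}$ is $(-1)^mi^{m^2}$. So $H_v$ is Hermitian wherever $\pi$ is \'etale, and then everywhere by continuity. Since $\R^n$ is connected, the signature of $H_v$ does not depend on $v$.

Next we compute the signature for general $v$. Then $\pi$ is \'etale over $v$, the module $M$ is invertible along the fibre, and $M_v$ is the direct sum of lines $M_p$ with $p\in\pi^{-1}(v)$. The line $M_p$ is orthogonal to all of these except $M_{\iota(p)}$. Hence a pair of points $p\ne\iota(p)$ contributes a hyperbolic plane. The fixed points are the $p=(z,\bar z)$ with $z\in Y\cap(\R^n+iv)$. At such a point, $\im\colon Y\to\R^n$ is a local diffeomorphism, because its complexification $\pi$ is \'etale; this is the asserted transversality. If $\varphi$ is a holomorphic $m$-form with $\varphi(z)\ne0$, then $i^{m^2}\varphi\wedge\bar\varphi$ restricts to a positive volume form on the fixed locus near $p$. By \eqref{eqH}, the sign of $H_v$ on $M_p$ is therefore the sign of the Jacobian of $\im$ at $z$. Up to a factor $\pm1$ depending only on $n$, this is the sign of the intersection point. So the signature is $\pm e$.

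Lastly we take $v=0$. The space $M_0$ is graded, with Hilbert series $t^ch(t)h(t^{-1})$, where $h(t)=\sum_jh_jt^j$. As the pairing is homogeneous, there is an integer $s$ such that the pieces of degrees $d$ and $d'$ are orthogonal unless $d+d'=s$. The pieces of degree below $s/2$ span an isotropic subspace, and so do those of degree above $s/2$. Hence the signature of $H_0$ equals that of its restriction to the piece of degree $s/2$, which may be zero. Every graded piece has dimension of the form $\sum_jh_jh_{j+d}$, and this is at most $\sum_jh_j^2$ by the Cauchy--Schwarz inequality. This proves the bound. The signature has the parity of $\dim M_0=h(1)^2$, which gives the congruence.
\end{proof}

\begin{remark}
Up to sign, $e/2$ is the shade number of the projective variety defined by $Y$, studied by Ekholm \cite{ekholm} following Viro \cite{viro}. Counting all points of a fibre of $\pi$ gives only $|e|\le(\sum_jh_j)^2$. If $Y$ is a complete intersection and $L=\C[Y]$, then Proposition \ref{propsig} is the Petrovskii--Oleinik inequality for the real and imaginary parts of the equations of $Y$.
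\end{remark}

\begin{theorem}\label{thmupper}
Every elliptic symbol $A$ of size $(k+m-1)\times k$ in $2m$ variables satisfies $|\deg A|\le\Pi(m,k)$ and $\deg A\equiv\Pi(m,k)\bmod2$.
\end{theorem}

\begin{proof}
A small perturbation preserves ellipticity and the degree, so we may assume that $A$ is as in Lemma \ref{lemgeneric}. Let $v\in\R^n$ be general. On a large sphere, the maps $x\mapsto A(x+itv)$ with $0\le t\le1$ avoid $\Sigma$. Hence $\deg A$ is the intersection number of $x\mapsto A(x+iv)$ with $\Sigma$. Since $A$ is holomorphic and transversal to $\Sigma$ away from $0$, this is the intersection number of $\R^n+iv$ with $Y_A$. Now apply Proposition \ref{propsig} to the module of Lemma \ref{lemmodule}.
\end{proof}

\begin{example}\label{extwo}
In the setting of Example \ref{exone} we have $a=0$, $b=1$, and $h_j=j+1$. The bound is
\[\Pi(2,k)=1^2+2^2+\ldots+k^2=k(k+1)(2k+1)/6.\]
For $k=2$ and general $A$, the variety $Y_A$ is the cone over a twisted cubic. The map $\pi$ has degree $9$, the graded pieces of $M_0$ have dimensions $2,5,2$, and $|\deg A|\le5$.\exdone
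\end{example}

\section{Extremal symbols from interlacing}\label{secfour}

\noindent In this section $n=4$. We construct a one-parameter family of symbols which fails to be elliptic at $\Pi(2,k)$ points of $\R\mathrm{P}^3$ simultaneously, all with the same sign.

\subsection{The family}
We identify $\R^4$ with the space of real polynomials $x(t)$ of degree at most $3$, and define linear forms
\[p_r=x(2r),\qquad q_r=x(2r+1)\qquad(0\le r\le k).\]
Let $\theta>0$ and $\eta$ be real parameters. For $y=(y_1,\ldots,y_k)\in\C^k$ we set
\begin{equation}\label{eqends}
y_0=i\theta\sum_{c=1}^ky_c,\qquad y_{k+1}=i\eta\sum_{c=1}^k(k+1-c)\,y_c,
\end{equation}
and we define the $(k+1)\times k$ symbol $A_\eta$ by
\[\big(A_\eta(x)y\big)_r=p_ry_r-q_ry_{r+1}\qquad(0\le r\le k).\]

For integers $0\le s<j\le k$ we consider the line of monic cubics
\begin{equation}\label{eqline}
x(t)=\psi(t)(t-u),\qquad\psi(t)=(t-2s-1)(t-2j),\qquad u\in\R.
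\end{equation}
We write $\rho_r=p_r/q_r$. If $r\ne s,j$, then $\psi(2r)$ and $\psi(2r+1)$ are nonzero and have the same sign. Moreover, $\psi(2s)$ and $\psi(2j+1)$ are positive. So on the line \eqref{eqline} we have, up to positive constant factors,
\begin{equation}\label{eqsigns}
\rho_r\sim\frac{u-2r}{u-2r-1}\quad(r\ne s,j),\qquad p_s\sim2s-u,\qquad q_j\sim2j+1-u.
\end{equation}
We also use the real rational functions
\[w_c=\rho_{s+1}\cdots\rho_{c-1}\quad(s<c\le j),\qquad U=\sum_{c=s+1}^jw_c,\qquad Z=\sum_{c=s+1}^j(k+1-c)\,w_c,\]
where empty products are $1$.

\begin{lemma}\label{lempoints}
Up to scalars there are exactly $\Pi(2,k)$ nonzero real $x$ with $A_0(x)\in\Sigma$. They are the cubics \eqref{eqline} with $0\le s<j\le k$ for which either
\begin{enumerate}
\item $u=2r$ with $0\le r\le s$, or
\item $u$ is the unique zero of $U$ in the interval $(2r,2r+1)$, where $s<r<j$.
\end{enumerate}
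In the second case $dU/du<0$ at that zero.
\end{lemma}

\begin{proof}
Let $y\ne0$ be in the kernel of $A_0(x)$, and let $j\le k$ be maximal with $y_j\ne0$. Row $j$ gives $p_j=0$, and the block formed by rows $0,\ldots,j-1$ and columns $1,\ldots,j$ is singular. Conversely, these two conditions produce a kernel vector. Expanding along row $0$ shows that the determinant of the block is, up to sign,
\[q_0\cdots q_{j-1}-i\theta F_j,\qquad F_j=\sum_{c=1}^jp_0\cdots p_{c-1}\,q_c\cdots q_{j-1}.\]
For real $x$ it vanishes if and only if $F_j=0$ and $q_s=0$ for some $s<j$.

On the plane $p_j=q_s=0$ the function $F_j$ is a binary form of degree $j$, equal to $p_0\cdots p_s\,q_{s+1}\cdots q_{j-1}\,U$. The first $s+1$ factors give the zeros in (1). Let $s<r<j$. As $u$ increases from $2r$ to $2r+1$, the function $\rho_r$ goes from $0$ to $-\infty$, while the other $\rho_c$ with $s<c<j$ stay finite and positive. So $U$ goes from a positive value to $-\infty$ and has a zero in between. We have found $j$ distinct zeros of a nonzero form of degree $j$. Hence they are simple, there are no others, and $dU/du<0$ in case (2).

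Each of these cubics determines $s$ and $j$, because $2j$ is its largest root and $2s+1$ is its only root which is an odd integer. For given $j$ there are $j$ choices of $s$, so the total number is $\sum_{j=1}^kj^2$.
\end{proof}

\subsection{The signs}
Note that the points of Lemma \ref{lempoints} do not depend on $\theta$.

\begin{lemma}\label{lemsigns}
Let $\theta$ be sufficiently small. The map $(x,\eta)\mapsto A_\eta(x)$, with $x$ running over the monic cubics, meets $\Sigma$ transversally at each point $(x,0)$ given by Lemma \ref{lempoints}, and all these intersections have the same sign.
\end{lemma}

\begin{proof}
Fix one of the points, with data $s,j,u$. Near it we have $q_r\ne0$ for $r\ne s$, and $p_r\ne0$ for $r>j$. The vanishing of the rows $r\ne s,j$ therefore means that
\[y_c=\begin{cases}\rho_0\cdots\rho_{c-1}\,y_0&(c\le s),\\ w_c\,y_{s+1}&(s<c\le j),\\ \rho_c^{-1}\cdots\rho_k^{-1}\,y_{k+1}&(c>j).\end{cases}\]
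Substituting into \eqref{eqends} gives
\[y_0=i\theta(Uy_{s+1}+\mu_1y_0+\mu_2y_{k+1}),\qquad y_{k+1}=i\eta(Zy_{s+1}+\mu_3y_0+\mu_4y_{k+1}),\]
where $\mu_1,\ldots,\mu_4$ are smooth real functions of $x$ alone. For $\eta$ near $0$ these equations determine $y_0$ and $y_{k+1}$ from $y_{s+1}$. So the $k-1$ rows in question have a one-dimensional common kernel, which we normalise by $y_{s+1}=1$. The values of the other two rows on this vector,
\[E_1=p_sy_s-q_s,\qquad E_2=p_jw_j-q_jy_{j+1},\]
are the pull-backs of local holomorphic equations of $\Sigma$. We have to find the sign of the Jacobian of $(\re E_1,\im E_1,\re E_2,\im E_2)$.

For $\eta=0$ we have $y_0=i\theta U/(1-i\theta\mu_1)$. With $\Phi=p_s\rho_0\cdots\rho_{s-1}U$ this gives
\[(1-i\theta\mu_1)E_1=-q_s+i\theta(\Phi+\mu_1q_s),\qquad E_2=w_jp_j,\]
and
\[\frac{\partial\im E_2}{\partial\eta}=-q_j\,\rho_{j+1}^{-1}\cdots\rho_k^{-1}\,\big(Z+O(\theta)\big).\]
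Multiplying $E_1$ by a nonvanishing complex function does not change the sign of the Jacobian. Since $u<2j$, the factor $q_j\rho_{j+1}^{-1}\cdots\rho_k^{-1}$ is positive by \eqref{eqsigns}. Also, $\im E_2$ vanishes identically for $\eta=0$. Hence the Jacobian form is a positive multiple of
\[w_j\,\big(Z+O(\theta)\big)\;dq_s\wedge d\Phi\wedge dp_j\wedge d\eta.\]
Let $\Phi'$ be the derivative of $\Phi$ with respect to $u$ along \eqref{eqline}. Let $\epsilon$ be evaluation of a cubic at the fixed number $u$; its derivative along that line is $-\psi(u)$. Writing $x=t^3+\xi_2t^2+\xi_1t+\xi_0$ and using the Vandermonde determinant, we get
\[dq_s\wedge d\Phi\wedge dp_j=-\frac{\Phi'}{\psi(u)}\,dq_s\wedge d\epsilon\wedge dp_j=(2j-2s-1)\,\Phi'\,d\xi_0\wedge d\xi_1\wedge d\xi_2.\]
As there are only finitely many points, it suffices to show that $w_jZ\Phi'<0$ at each of them.

In case (1) of Lemma \ref{lempoints}, all $w_c$ are positive, and so are $U$ and $Z$. Exactly one of the factors $p_s,\rho_0,\ldots,\rho_{s-1}$ vanishes. By \eqref{eqsigns} it has negative derivative and the others are positive. So $\Phi'<0$ and $w_jZ\Phi'<0$.

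In case (2) we have $p_s<0$, the factors $\rho_0,\ldots,\rho_{s-1}$ are positive, and $U$ vanishes with negative derivative. So $\Phi'>0$. Moreover, $w_c>0$ for $c\le r$ and $w_c<0$ for $c>r$; in particular $w_j<0$. From $U=0$ we obtain $Z=\sum_c(r-c)w_c>0$. Again $w_jZ\Phi'<0$.
\end{proof}

\begin{theorem}\label{thmfour}
Every integer $d$ with $|d|\le\Pi(2,k)$ and $d\equiv\Pi(2,k)\bmod2$ is the degree of an elliptic $(k+1)\times k$ symbol in four variables.
\end{theorem}

\begin{proof}
Fix $\theta$ as in Lemma \ref{lemsigns}, and consider $(x,\eta)\mapsto A_\eta(x)$ on $S^3\times[-\eta_0,\eta_0]$. Transversal intersections are isolated and $S^3$ is compact. So for small $\eta_0>0$ this map meets $\Sigma$ only at $\eta=0$, in $\Pi(2,k)$ antipodal pairs of points. Radial projection identifies the monic cubics with a hemisphere. The antipodal map preserves the orientation of $S^3$, and multiplication by $-1$ preserves the co-orientation of $\Sigma$. Hence all $2\Pi(2,k)$ points have the same sign. Thus $A_{\pm\eta_0}$ are elliptic and their degrees differ by $2\Pi(2,k)$. By Theorem \ref{thmupper}, these degrees are $\Pi(2,k)$ and $-\Pi(2,k)$.

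Now join the two symbols by a general path $B_t$ of symbols. Then $(x,t)\mapsto B_t(x)$ is transversal to the strata of $\Sigma$ on $S^3\times[0,1]$. The symbols whose rank drops at two distinct points of $\R\mathrm{P}^3$ form a semialgebraic set of codimension at least $8-6=2$, so the path avoids them. Therefore the degree changes by at most $2$ at a time, and every intermediate value of the correct parity is taken.
\end{proof}

\section{Square symbols from polynomial maps}\label{secsquare}

\noindent We return to arbitrary even $n$. Let $r$ be an odd positive integer. We call $F=(F_1,\ldots,F_n)$ a \emph{product map of order $r$} if each $F_\alpha=\ell_{\alpha1}\cdots\ell_{\alpha r}$ is a product of $r$ real linear forms on $\R^n$ and $F(x)\ne0$ for all real $x\ne0$. We write $\deg F$ for the Brouwer degree of $F$ on $S^{n-1}$.

\subsection{Linearisation}
The next lemma is a form of Higman's linearisation trick \cite{higman}. We use Dirac symbols in place of identity blocks, which makes the result homogeneous and keeps it elliptic.

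\begin{lemma}\label{lemlin}
If $F$ is a product map of order $r$, then there is an elliptic square symbol of size $2^{m-1}(1+n(r-1))$ and index $\deg F$.
\end{lemma}

\begin{proof}
For $r=1$ take $\gamma\circ F$. For $r\ge3$ we introduce unknowns $y$ and $y_{\alpha,j}$ in $\C^{2^{m-1}}$, where $1\le\alpha\le n$ and $1\le j\le r-1$, and we put $y_{\alpha,0}=y$. Let $\gamma_j=\gamma$ for odd $j$ and $\gamma_j=\gamma^*$ for even $j$. Let $A(x)$ be the square matrix of the expressions
\[\sum_{\alpha=1}^n\ell_{\alpha r}(x)\,\gamma(e_\alpha)\,y_{\alpha,r-1}\qquad\text{and}\qquad\gamma_j(x)\,y_{\alpha,j}-\ell_{\alpha j}(x)\,y_{\alpha,j-1},\]
where $e_1,\ldots,e_n$ is the standard basis of $\R^n$. It is linear in $x$. Separating the first expression and the unknown $y$ from the rest, we write $A=\left(\begin{smallmatrix}0&B\\C&D\end{smallmatrix}\right)$. The block $D$ is block triangular, with equally many diagonal blocks $\gamma$ and $\gamma^*$. So $D$ is elliptic of index $0$.

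Let $|x|=1$. If the expressions of the second kind vanish, then $y_{\alpha,r-1}=\ell_{\alpha1}\cdots\ell_{\alpha,r-1}\,y$, because $\gamma\gamma^*=I$ and $r-1$ is even. Hence $-BD^{-1}C=\gamma\circ F$, and
\[A=\begin{pmatrix}I&BD^{-1}\\0&I\end{pmatrix}\begin{pmatrix}\gamma\circ F&0\\0&D\end{pmatrix}\begin{pmatrix}I&0\\D^{-1}C&I\end{pmatrix}\]
on the sphere. So $A$ is elliptic. The outer factors are null-homotopic, which gives $\ind A=\deg F$.
\end{proof}

\subsection{Product maps of large degree}
The maps in the following proof are of the kind used by Khovanskii \cite{khov}.

\begin{lemma}\label{lemprod}
Every odd integer $d$ with $|d|\le\max\{1,r^{n-1}/(n-1)\}$ is the degree of a product map of order $r$.
\end{lemma}

\begin{proof}
For $c\in\Z$ let $F^c$ have the components
\[F_\alpha=\prod_{l=0}^{r-1}(x_\alpha-lx_n)\quad(\alpha<n),\qquad F_n^c=\prod_{l=0}^{r-1}\big(x_1+\ldots+x_{n-1}-(c+l-\tfrac12)x_n\big).\]
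The common zeros of $F_1,\ldots,F_{n-1}$ are the multiples of the points $(J,1)$ with $J\in\{0,\ldots,r-1\}^{n-1}$. At $(J,1)$ we have $F_n^c\ne0$, so $F^c$ is a product map. The Jacobian of $F_1,\ldots,F_{n-1}$ with respect to $x_1,\ldots,x_{n-1}$ has sign $(-1)^{|J|}$ there, where $|J|$ is the sum of the entries of $J$. We count the preimages of the two poles $\pm e_n$. Antipodal points contribute equally, so
\[\deg F^c=\pm\sum\nolimits_J(-1)^{|J|}\sgn F_n^c(J,1),\]
with a sign that depends only on $n$. The terms with $c\le|J|\le c+r-1$ are all equal, and these are exactly the terms that change when $c$ is replaced by $c+1$. Hence one of $|\deg F^c|$ and $|\deg F^{c+1}|$ is at least the number of such $J$. The ranges belonging to $c=0,r,\ldots,(n-2)r$ cover all values of $|J|$. So there is a product map $F$ with $|\deg F|\ge r^{n-1}/(n-1)$.

Changing the sign of one factor of $F$ changes the sign of its degree. Join these two systems of linear forms by a general path. A system fails to define a product map exactly when one of the determinants $\det(\ell_{1j_1},\ldots,\ell_{nj_n})$ vanishes. These are pairwise non-proportional irreducible polynomials in the coefficients, so the path crosses their zero sets transversally and one at a time. At a crossing the map vanishes at one pair of antipodal points. No other factor vanishes there, since otherwise a second determinant would be zero. So both points are nondegenerate zeros of the homotopy, and the degree changes by at most $2$. All degrees along the path are odd, because the maps are odd. The claim follows.
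\end{proof}

\begin{theorem}\label{thmlower}
Let $N=2^{m-1}\nu$. Every integer $d\equiv\nu\bmod2$ with
\[|d|\le\frac1{n-1}\Big(\frac{\nu}{3n}\Big)^{n-1}\]
is the index of an elliptic $N\times N$ symbol.
\end{theorem}

\begin{proof}
Let $r$ be the largest odd integer with $\nu_0=1+n(r-1)\le\nu$. Then $r\ge1$ and $r>(\nu-1)/n-1$, which together give $r\ge\nu/3n$. By Lemmas \ref{lemlin} and \ref{lemprod}, all odd indices of absolute value at most $\max\{1,r^{n-1}/(n-1)\}$ occur in size $2^{m-1}\nu_0$. Now add $\nu-\nu_0$ direct summands $\gamma$ or $\gamma^*$. As $\nu_0$ is odd, we can choose their total index to be $0$ if $\nu$ is odd, and to be either of $\pm1$ if $\nu$ is even.
\end{proof}

\section{Classification results}\label{secresults}

\noindent We now combine the previous sections.

\begin{theorem}\label{thmfinal}
Let $n=2m$.
\begin{enumerate}
\item Let $N=2^{m-1}\nu$. The index $d$ of an elliptic $N\times N$ symbol satisfies
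\[d\equiv\nu\bmod2\qquad\text{and}\qquad|d|\le\frac{\Pi(m,N-m+1)}{(m-1)!}\le N^{n-1}.\]
Conversely, every $d\equiv\nu\bmod2$ with $|d|\le(\nu/3n)^{n-1}/(n-1)$ occurs. For fixed $n$, the largest index and the number of homotopy classes containing a linear symbol therefore both have exact order $N^{n-1}$.
\item Let $n=4$ and $\Pi=k(k+1)(2k+1)/6$. The degrees of the elliptic symbols of size $(k+1)\times k$ are exactly
\[-\Pi,\ -\Pi+2,\ \ldots,\ \Pi-2,\ \Pi.\]
In particular, exactly $\Pi+1$ homotopy classes contain a linear symbol.
\end{enumerate}
\end{theorem}

\begin{proof}
The congruence in (1) is Lemma \ref{lemparity}. The first inequality follows from Lemma \ref{lembott} and Theorem \ref{thmupper}. For the second, note that the sum \eqref{eqPi} with $k=N-m+1$ has at most $N$ terms, each at most $N^{2(a+b)}=N^{n-2}$. The converse is Theorem \ref{thmlower}. Part (2) follows from Theorems \ref{thmupper} and \ref{thmfour}.
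\end{proof}

\begin{remark}
If $4$ divides $n$, then the order of growth is the same for systems with real coefficients. Indeed, a complex symbol $A$ of size $N$ is a real symbol of size $2N$, with complexification $A\oplus\bar A$. Conjugation multiplies the index by $(-1)^m=1$, so this real symbol has index $2\ind A$.
\end{remark}

Table \ref{tabfour} displays the case $n=4$ for systems of $N$ equations, with $N$ even. The first two rows give the largest index of a symbol of Dirac type and the index of the spin symbol from Section \ref{secback}. The last row is the exact maximum of the degree in size $N\times(N-1)$; it is also an upper bound for the index in size $N\times N$.

\begin{table}[htb]
\caption{Indices and degrees in four variables}\label{tabfour}
\begin{center}
\begin{tabular}{l|c|c|c|c|c|c}
{\bf number of equations} & $2$ & $4$ & $6$ & $8$ & $10$ & $N$\\
\hline
Dirac type & $1$ & $2$ & $3$ & $4$ & $5$ & $N/2$\\
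spin symbol & $1$ & $4$ & $9$ & $16$ & $25$ & $N^2/4$\\
$\Pi(2,N-1)$ & $1$ & $14$ & $55$ & $140$ & $285$ & $N(N-1)(2N-1)/6$
\end{tabular}
\end{center}
\end{table}

\end{document}
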